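\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Splus}{{\backslash\!\!\backslash}}
\newcommand{\Sminus}{{/\!\!/}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\Ktt}{\widetilde{\widetilde{K}}{}}
\renewcommand{\setminus}{-}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
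\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Symmetry breaking for $\PGL(2)$: a short proof]{A short proof of the classification of symmetry breaking operators for non-archimedean $\PGL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\EE/\FF$ be a quadratic extension of non-archimedean local fields. Ciobotaru and Frahm classified the intertwining operators from principal series of $\PGL(2,\EE)$ to principal series of $\PGL(2,\FF)$ by means of a holomorphic family of distribution kernels, whose zeros and supports they determined. We give a short, self-contained proof of these results. One elementary lemma on extending a homogeneous distribution across the origin yields both the holomorphic family and the classification. The parameters of multiplicity two are found by averaging over the compact group $\EE^\times/\FF^\times$. The argument is the same for every quadratic extension, in every residue characteristic.
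\end{abstract}

\maketitle

\section*{Introduction}

Let $\EE/\FF$ be a quadratic extension of non-archimedean local fields, and put $G=\PGL(2,\EE)$ and $G'=\PGL(2,\FF)$. By work of D.~Prasad~\cite{Pra92}, the space $\Hom_{G'}(\pi|_{G'},\tau)$ of \emph{symmetry breaking operators} has dimension at most one when $\pi$ and $\tau$ are irreducible. For reducible principal series this bound can fail. Following the treatment of real orthogonal groups by T.~Kobayashi and B.~Speh~\cite{KS15}, C.~Ciobotaru and J.~Frahm~\cite{CF23} found an explicit basis of this space for all pairs of principal series.

The purpose of this note is to give a simpler proof of their classification, together with the two theorems on which it rests \cite[Theorems A, B and C]{CF23}. The only outside facts we use are Frobenius reciprocity, uniqueness of Haar measure and Fourier inversion. We begin with the statements.

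\subsection*{Principal series and kernels}

Fix uniformizers $\varpi_\EE$ and $\varpi=\varpi_\FF$. For a character $\chi$ of $\calO_\EE^\times$ and $s\in\CC$ put $\chi_s=\chi_0|\cdot|_\EE^s$, where $\chi_0$ extends $\chi$ to $\EE^\times$ with $\chi_0(\varpi_\EE)=1$. Regard $\chi_s$ as the character $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)\mapsto\chi_s(a)$ of the upper triangular subgroup $B\subseteq G$. The principal series $\pi_{\chi,s}$ is the action of $G$ by left translation on
$$ I=\{f\in C^\infty(G): f(gb)=\chi_{s+\frac12}(b)^{-1}f(g)\text{ for all }g\in G,\ b\in B\}. $$
The characters $\eta_t$ of $\FF^\times$ and the principal series $\tau_{\eta,t}$ of $G'$ are defined likewise.

Let $\overline n_x=\left(\begin{smallmatrix}1&0\\x&1\end{smallmatrix}\right)$ and $\overline N=\{\overline n_x:x\in\EE\}$. The \emph{kernel} of $A\in\Hom_{G'}(\pi_{\chi,s}|_{G'},\tau_{\eta,t})$ is the distribution $K$ on $\EE$ such that
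$$ Af(1)=\langle K,\,x\mapsto f(\overline n_x)\rangle\qquad\text{for all $f\in I$ supported in $\overline NB$.} $$
It determines $A$ (see Proposition~\ref{prop:kernels}). We write $\calD'(\EE)_{s,t}^{\chi,\eta}$ for the space of all such kernels.

\subsection*{The holomorphic family and the classification}

Choose any $\alpha\in\EE\setminus\FF$, write $x=x_1+x_2\alpha$ with $x_1,x_2\in\FF$, and put
$$ K_{s,t}^{\chi,\eta}(x)=\chi_{s-\frac12}(x^2)\cdot(\chi_{s-\frac12}\eta_{t+\frac12})\Big(\frac{x_2}{N_{\EE/\FF}(x)}\Big)\qquad(x\in\EE\setminus\FF). $$
If $\alpha^2\in\FF$, as in \cite{CF23}, the denominator is $x_1^2-x_2^2\alpha^2$. The behavior of this function is governed by the two characters
$$ \xi_\pm=\chi_s|_{\FF^\times}\cdot\eta_t^{\pm1}\cdot|\cdot|_\FF^{1/2} $$
of $\FF^\times$. For a character $\xi$ of $\FF^\times$ let $\lambda(\xi)=L(0,\xi)^{-1}$. Thus $\lambda(\xi)=1-\xi(\varpi)$ if $\xi$ is unramified and $\lambda(\xi)=1$ otherwise, and $\lambda(\xi)=0$ exactly when $\xi=1$. Define
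\begin{gather*}
\Splus=\{(\chi,s,\eta,t):\xi_+=1\},\qquad \Sminus=\{(\chi,s,\eta,t):\xi_-=1\},\\
L=\{(\chi,s,\eta,t)\in\Sminus:\ \chi_s^2=|\cdot|_\EE^{-1},\text{ or $\chi_s^2$ is a non-trivial character of $\EE^\times/\FF^\times$}\}.
\end{gather*}
Remark~\ref{rem:coordinates} rewrites these sets in the coordinates of \cite{CF23}.

\begin{thmalph}[see Theorem~\ref{thm:family} and Corollary~\ref{cor:poles}]\label{thm:A}
For $\Re(2s\pm t+\frac12)>0$ the function $K_{s,t}^{\chi,\eta}$ is locally integrable on $\EE$. The family of distributions
$$ \Kt_{s,t}^{\chi,\eta}=\lambda(\xi_+)\lambda(\xi_-)K_{s,t}^{\chi,\eta} $$
extends holomorphically to $(s,t)\in\CC^2$ and lies in $\calD'(\EE)_{s,t}^{\chi,\eta}$ for all parameters. The family $K_{s,t}^{\chi,\eta}$ extends meromorphically, has simple poles along $\Splus\cup\Sminus$, and lies in $\calD'(\EE)_{s,t}^{\chi,\eta}$ outside this set.
\end{thmalph}

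\begin{thmalph}[see Theorem~\ref{thm:support}]\label{thm:B}
The zero set of $\Kt_{s,t}^{\chi,\eta}$ is the discrete set $L$. Its support is $\{0\}$ on $\Sminus\setminus L$, it is $\FF$ on $\Splus\setminus\Sminus$, and it is $\EE$ outside $\Splus\cup\Sminus$.
\end{thmalph}

At a point of $L$ one can therefore form
\begin{equation*}
\Ktt_{s,t}^{\chi,\eta}=(1-q_\FF^{-2z})^{-1}\Kt_{s+z,t}^{\chi,\eta}\Big|_{z=0}.
\end{equation*}

\begin{thmalph}[see Proposition~\ref{prop:kernels} and Theorem~\ref{thm:classification}]\label{thm:C}
We have
$$ \Hom_{G'}(\pi_{\chi,s}|_{G'},\tau_{\eta,t})\simeq\calD'(\EE)_{s,t}^{\chi,\eta}=\begin{cases}\CC\Kt_{s,t}^{\chi,\eta}&\text{if }(\chi,s,\eta,t)\notin L,\\[2pt] \CC\delta\oplus\CC\Ktt_{s,t}^{\chi,\eta}&\text{if }(\chi,s,\eta,t)\in L,\end{cases} $$
where $\delta$ is the Dirac distribution at $0$. In the second case $\Ktt_{s,t}^{\chi,\eta}$ has support $\EE$.
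\end{thmalph}

\subsection*{Method of proof}

We show that the kernels are exactly the $\FF^\times$-homogeneous distributions on $\EE$ whose restriction to $\EE^\times$ is a multiple of one explicit distribution $u$. The group $G'$ plays no role after that.

A difference $\varphi-\varphi(\varpi^{-1}\,\cdot)$ vanishes near $0$, so $u$ can be applied to it. For unramified $\xi_-$ the result is $\langle\Kt_{s,t}^{\chi,\eta},\varphi\rangle$, and in the ramified case one uses a unit in place of $\varpi$. This formula is visibly holomorphic in $(s,t)$. Applying an arbitrary kernel to the same difference shows that it is a multiple of $\Kt_{s,t}^{\chi,\eta}$, unless the latter is zero. It remains to decide when a single constant vanishes, and this reduces to orthogonality of characters on $\EE^\times/\FF^\times$.

\subsection*{Relation to previous work}

Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are due to Ciobotaru--Frahm, and ours is a new proof of them. In \cite{CF23} the continuation is obtained by splitting $\EE$ into three regions and evaluating the resulting $p$-adic integrals, and $L$ is read off from the zeros and poles of a product of two gamma factors. Multiplicity one on $\Sminus\setminus L$ is then proved by a Laurent expansion, as in \cite[Chapter 11]{KS15}. Lemma~\ref{lem:extension} replaces the first and third of these steps, and Proposition~\ref{prop:constant} replaces the second. We keep three ideas from \cite{CF23}: the inversion that turns unipotent invariance into translation invariance, the use of a Fourier transform on $\EE$ to study the constant, and the construction of the second kernel on $L$. We do not need the exact value of the constant, which is computed there. Nor do we discuss the applications in \cite[Theorems D and E]{CF23}.

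The difference operator comes from Weil's treatment of Tate's thesis \cite{Wei66}, see also \cite{Kud03}. Lemma~\ref{lem:extension} is the non-archimedean analog of the classical extension theorem for homogeneous distributions \cite[Section 3.2]{Hor90}. The use of compact unipotent subgroups in Section~\ref{sec:kernels} is the standard argument for exactness of the Jacquet functor \cite{BZ76}. In characteristic zero, D.~Loeffler~\cite{Loe21} extended Prasad's multiplicity formula to reducible representations of Whittaker type. The multiplicities in that class are at most one, so it does not include the parameters in $L$.

\subsection*{Notation}

Characters are smooth but need not be unitary. We abbreviate $|\cdot|=|\cdot|_\FF$, and $q=q_\FF$ and $q_\EE$ are the orders of the residue fields. Note that $|a|_\EE=|a|^2$ for $a\in\FF$. Haar measure on $\FF$ gives $\calO_\FF$ volume one, and on $\EE$ we use $dx=dx_1\,dx_2$. Another choice only rescales $K_{s,t}^{\chi,\eta}$. The space $\calD'(X)$ is the linear dual of $C_c^\infty(X)$, and a family of distributions is holomorphic if its value on each test function is. We write $\varphi_a(x)=\varphi(a^{-1}x)$, we write $\one_X$ for the indicator function of $X$, and we put $S=\calO_\EE\setminus\varpi\calO_\EE$.

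\section{Homogeneous distributions}\label{sec:homogeneous}

\subsection{Extension across the origin}

Let $V\neq0$ be a finite-dimensional vector space over $\FF$, let $V^\times=V\setminus\{0\}$, and let $\xi$ be a character of $\FF^\times$. For $X=V$ or $X=V^\times$ put
$$ \calH_\xi(X)=\{u\in\calD'(X):\langle u,\varphi_a\rangle=\xi(a)\langle u,\varphi\rangle\text{ for all }a\in\FF^\times,\ \varphi\in C_c^\infty(X)\}. $$
If $\xi$ is ramified, choose $a_0\in\calO_\FF^\times$ with $\xi(a_0)\neq1$, depending only on $\xi|_{\calO_\FF^\times}$. Define
$$ D_\xi\varphi=\begin{cases}\varphi-\varphi_\varpi&\text{if $\xi$ is unramified,}\\(1-\xi(a_0))^{-1}(\varphi-\varphi_{a_0})&\text{if $\xi$ is ramified.}\end{cases} $$
Test functions are constant near $0$, so $D_\xi$ maps $C_c^\infty(V)$ into $C_c^\infty(V^\times)$. This operator commutes with dilations and depends only on $\xi|_{\calO_\FF^\times}$. For $u\in\calH_\xi(V^\times)$ we put
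$$ \widetilde u=u\circ D_\xi\in\calD'(V),\qquad \calX(u)=\{v\in\calH_\xi(V):v|_{V^\times}\in\CC u\}. $$

\begin{lemma}\label{lem:extension}
Let $u\in\calH_\xi(V^\times)$.
\begin{enumerate}
\item We have $\widetilde u\in\calX(u)$ and $\widetilde u|_{V^\times}=\lambda(\xi)u$. If $v\in\calH_\xi(V)$ satisfies $v|_{V^\times}=ku$ with $k\in\CC$, then $\lambda(\xi)v=k\widetilde u$.
\item If $\xi=1$, then $\widetilde u=c\delta$, where $c=\langle u,\one_{\Lambda\setminus\varpi\Lambda}\rangle$ for every lattice $\Lambda\subseteq V$.
\item If $\widetilde u\neq0$, then $\calX(u)=\CC\widetilde u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $D_\xi$ commutes with dilations, $\widetilde u\in\calH_\xi(V)$. By the definition of $D_\xi$, every $v\in\calH_\xi(X)$ satisfies $\langle v,D_\xi\varphi\rangle=\lambda(\xi)\langle v,\varphi\rangle$ for $\varphi\in C_c^\infty(X)$. The cases $X=V^\times$ and $X=V$ give the two identities.

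(2) By (1), $\widetilde u$ vanishes on $C_c^\infty(V^\times)$, which is the kernel of $\delta$. So $\widetilde u=c\delta$, and we find $c$ by evaluating at $\one_\Lambda$.

(3) Let $v$ and $k$ be as in (1). If $\xi\neq1$, then $v=\lambda(\xi)^{-1}k\widetilde u$. If $\xi=1$, then $k\widetilde u=0$, so $k=0$ and $v\in\CC\delta=\CC\widetilde u$.
\end{proof}

\subsection{Two special cases}

First let $V=\FF$, and let $\Delta_\xi=\widetilde u$ for the function $u=\xi|\cdot|^{-1}$ on $\FF^\times$. Explicitly,
\begin{equation}\label{eq:Delta}
\langle\Delta_\xi,h\rangle=\int_{\FF^\times}D_\xi h(y)\,\xi(y)\,\frac{dy}{|y|}\qquad(h\in C_c^\infty(\FF)).
\end{equation}
We recover the uniqueness theorem of Tate and Weil.

\begin{corollary}\label{cor:Tate}
We have $\calH_\xi(\FF)=\CC\Delta_\xi$. Moreover $\Delta_\xi=\lambda(\xi)\xi|\cdot|^{-1}$ on $\FF^\times$, and $\Delta_1=(1-q^{-1})\delta$. If $|\xi(\varpi)|<1$, then $\Delta_\xi$ is the locally integrable function $\lambda(\xi)\xi|\cdot|^{-1}$ on all of $\FF$.
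\end{corollary}

\begin{proof}
The formulas follow from Lemma~\ref{lem:extension}~(1) and (2), and they show that $\Delta_\xi\neq0$. Uniqueness of Haar measure on $\FF^\times$ gives $\calH_\xi(\FF^\times)=\CC u$. Hence $\calH_\xi(\FF)=\calX(u)$, and Lemma~\ref{lem:extension}~(3) applies.
\end{proof}

Next let $V=\EE$. Define $W_\xi\in\calD'(\EE)$ by
$$ \langle W_\xi,\Phi\rangle=\langle\Delta_\xi,R\Phi\rangle,\qquad R\Phi(y)=\int_\FF\Phi(x+y\alpha)\,dx. $$
In other words $W_\xi(z)=\Delta_\xi(z_2)$. Its support is $\EE$ if $\xi\neq1$ and $\FF$ if $\xi=1$.

\begin{corollary}\label{cor:W}
The elements of $\calH_{\xi|\cdot|}(\EE)$ that are invariant under translation by $\FF$ are exactly the multiples of $W_\xi$.
\end{corollary}

\begin{proof}
We have $C_c^\infty(\EE)=C_c^\infty(\FF)\otimes C_c^\infty(\FF)$. By uniqueness of Haar measure, the distributions invariant under translation by $\FF$ are therefore the $v\circ R$ with $v\in\calD'(\FF)$. The map $R$ is surjective and $R(\Phi_a)=|a|(R\Phi)_a$. So $v\circ R\in\calH_{\xi|\cdot|}(\EE)$ if and only if $v\in\calH_\xi(\FF)=\CC\Delta_\xi$.
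\end{proof}

\section{Kernels of symmetry breaking operators}\label{sec:kernels}

Fix $(\chi,s,\eta,t)$ and put $\sigma=\chi_s^2|\cdot|_\EE$, so that $\sigma|_{\FF^\times}=\xi_+\xi_-|\cdot|$. Consider the involution
$$ J\varphi(z)=\sigma(z)^{-1}\varphi(-1/z) $$
of $C_c^\infty(\EE^\times)$, and define $u=u_{s,t}\in\calD'(\EE^\times)$ by
\begin{equation}\label{eq:u}
\langle u,\varphi\rangle=\langle W_{\xi_+},J\varphi\rangle.
\end{equation}
Since $J(\varphi_a)=\sigma(a)(J\varphi)_{a^{-1}}$, we have $u\in\calH_{\xi_-}(\EE^\times)$. The support of $u$ is $\EE^\times$ if $\xi_+\neq1$ and $\FF^\times$ if $\xi_+=1$. In particular $u\neq0$.

\begin{proposition}\label{prop:kernels}
The map $A\mapsto K$ is an isomorphism from $\Hom_{G'}(\pi_{\chi,s}|_{G'},\tau_{\eta,t})$ onto $\calX(u)$. In particular $\calD'(\EE)_{s,t}^{\chi,\eta}=\calX(u)$.
\end{proposition}

\begin{proof}
Put $\pi=\pi_{\chi,s}$, $d_a=\diag(a,1)$, $n_z=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ and $w=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. By Frobenius reciprocity, the formula $\ell(f)=Af(1)$ identifies the operators $A$ with the linear forms $\ell$ on $I$ such that
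\begin{equation}\label{eq:Frobenius}
\ell\circ\pi(d_a)=\eta_{t+\frac12}(a)\,\ell,\qquad \ell\circ\pi(n_b)=\ell\qquad(a\in\FF^\times,\ b\in\FF).
\end{equation}

We use the two standard charts of $G/B=\mathbb P^1(\EE)$. For $f\in I$ put $f^\sharp(x)=f(\overline n_x)$ and $f^\flat(z)=f(n_{-z}w)$. The maps $f\mapsto f^\sharp$ and $f\mapsto f^\flat$ identify
$$ I^\sharp=\{f\in I:f(w)=0\}\qquad\text{and}\qquad I^\flat=\{f\in I:f(1)=0\}, $$
respectively, with $C_c^\infty(\EE)$. We have $I=I^\sharp+I^\flat$, and $I^\sharp\cap I^\flat$ corresponds to $C_c^\infty(\EE^\times)$ in both charts. On this intersection $f^\flat=Jf^\sharp$, because $n_{-z}w=\overline n_{-1/z}\left(\begin{smallmatrix}z^2&z\\0&1\end{smallmatrix}\right)$ in $G$. A linear form $\ell$ on $I$ is thus the same as a pair of distributions $K=\ell|_{I^\sharp}$ and $W=\ell|_{I^\flat}$ on $\EE$ with $K=W\circ J$ on $\EE^\times$.

Matrix multiplication gives
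\begin{gather*}
(\pi(d_a)f)^\sharp=\chi_{s+\frac12}(a)\,(f^\sharp)_{a^{-1}},\qquad (\pi(d_a)f)^\flat=\chi_{s+\frac12}(a)^{-1}(f^\flat)_a,\\
(\pi(n_b)f)^\flat(z)=f^\flat(z+b).
\end{gather*}
So the first condition in \eqref{eq:Frobenius} says that $K\in\calH_{\xi_-}(\EE)$ and $W\in\calH_{\xi_+|\cdot|}(\EE)$. The second implies that $W$ is invariant under translation by $\FF$, and it is in fact equivalent to this. Indeed, $n_b$ lies in the compact group $\{n_y:y\in b\calO_\FF\}$. Averaging over this group produces a vector $f\in I$ with $f(1)=1$ that is fixed by $n_b$. Then $I=I^\flat\oplus\CC f$, so $\ell$ is $n_b$-invariant as soon as its restriction to $I^\flat$ is.

By Corollary~\ref{cor:W}, the solutions of \eqref{eq:Frobenius} are therefore the pairs $(K,kW_{\xi_+})$ with $k\in\CC$, $K\in\calH_{\xi_-}(\EE)$ and $K|_{\EE^\times}=ku$. Since $u\neq0$, the distribution $K$ determines $k$.
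\end{proof}

\begin{remark}
In \cite[Proposition 2.3]{CF23} the space $\calD'(\EE)_{s,t}^{\chi,\eta}$ is described by two equations, namely $K\in\calH_{\xi_-}(\EE)$ and
$$ K\big(\tfrac{x}{1-bx}\big)=\chi_{s-\frac12}((1-bx)^2)^{-1}K(x)\qquad(b\in\FF^\times,\ x\neq b^{-1}). $$
We do not use this description, but it is easy to recover. The equations are \eqref{eq:Frobenius} written in the first chart, so every kernel satisfies them. Conversely, given a solution $K$, let $W^\circ=K\circ J\in\calH_{\xi_+|\cdot|}(\EE^\times)$. With $x=-1/z$ the second equation becomes $W^\circ(z+b)=W^\circ(z)$ for $z\neq0,-b$. Hence, for $\Phi\in C_c^\infty(\EE)$, the number $\langle W^\circ,\Phi(\cdot+b)\rangle$ is defined and independent of $b\in\FF$ once $|b|$ is large. This extends $W^\circ$ to an element of $\calH_{\xi_+|\cdot|}(\EE)$ that is invariant under translation by $\FF$. So $K\in\calX(u)$ by Corollary~\ref{cor:W}.
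\end{remark}

\section{The holomorphic family}\label{sec:family}

\subsection{Construction}

For all parameters we \emph{define}
$$ \Kt_{s,t}^{\chi,\eta}=\widetilde u=u_{s,t}\circ D_{\xi_-}. $$
It lies in $\calD'(\EE)_{s,t}^{\chi,\eta}$ by Lemma~\ref{lem:extension}~(1) and Proposition~\ref{prop:kernels}. The next theorem shows that it is the family of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:family}
Fix $\chi$ and $\eta$. The values of $u_{s,t}$ and of $\Kt_{s,t}^{\chi,\eta}$ on a test function are Laurent polynomials in $q^{2s}$ and $q^t$. For $\Re(2s\pm t+\frac12)>0$ the function $K_{s,t}^{\chi,\eta}$ is locally integrable on $\EE$, and $\Kt_{s,t}^{\chi,\eta}=\lambda(\xi_+)\lambda(\xi_-)K_{s,t}^{\chi,\eta}$.
\end{theorem}

\begin{proof}
The operators $D_{\xi_\pm}$ do not depend on $(s,t)$, so it suffices to prove the first claim for $u_{s,t}$. For $\varphi\in C_c^\infty(\EE^\times)$, the function $J\varphi$ is a finite sum $\sum_jq^{2js}\Phi_j$ with test functions $\Phi_j$ independent of $(s,t)$. By \eqref{eq:Delta} and \eqref{eq:u},
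$$ \langle u_{s,t},\varphi\rangle=\sum_jq^{2js}\int_{\FF^\times}(D_{\xi_+}R\Phi_j)(y)\,(\chi_0\eta_0)(y)\,|y|^{2s+t-\frac12}\,dy. $$
Each integrand is supported in a fixed compact subset of $\FF^\times$, and the claim follows.

The inequalities $\Re(2s\pm t+\frac12)>0$ mean that $|\xi_\pm(\varpi)|<1$. Assume them, and write $K=K_{s,t}^{\chi,\eta}$. By Corollary~\ref{cor:Tate}, $W_{\xi_+}$ is the locally integrable function $\lambda(\xi_+)(\chi_{s-\frac12}\eta_{t+\frac12})(z_2)$. Substitute $z=-1/x$ in \eqref{eq:u}, so that $z_2=x_2/N_{\EE/\FF}(x)$ and $dz=|x|_\EE^{-2}dx$. This shows that $K$ is locally integrable on $\EE^\times$ and that $u=\lambda(\xi_+)K$ there.

Now $|a|^2K(ax)=\xi_-(a)K(x)$ for $a\in\FF^\times$, so $\int_{\varpi^nS}|K|=|\xi_-(\varpi)|^n\int_S|K|$. Summing over $n\geq0$ shows that $K$ is also integrable near $0$, and hence $K\in\calH_{\xi_-}(\EE)$. Lemma~\ref{lem:extension}~(1) with $v=\lambda(\xi_+)K$ gives the stated identity.
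\end{proof}

\subsection{Zeros and support}

On $L$ we have $\xi_-=1$ and $\xi_+=\chi_s^2|_{\FF^\times}|\cdot|=|\cdot|^{\pm1}$. Hence $L$ is disjoint from $\Splus$, and it is discrete in $\CC^2$ for fixed $\chi$ and $\eta$.

\begin{theorem}\label{thm:support}
We have
$$ \supp\Kt_{s,t}^{\chi,\eta}=\begin{cases}\emptyset&\text{on }L,\\ \{0\}&\text{on }\Sminus\setminus L,\\ \FF&\text{on }\Splus\setminus\Sminus,\\ \EE&\text{outside }\Splus\cup\Sminus.\end{cases} $$
\end{theorem}

\begin{proof}
If $\xi_-\neq1$, then $\widetilde u|_{\EE^\times}$ is a non-zero multiple of $u$. So $\supp\widetilde u$ is the closure of $\supp u$ in $\EE$, which gives the last two cases.

If $\xi_-=1$, then $\sigma|_{\FF^\times}=\xi_+|\cdot|$, and Lemma~\ref{lem:extension}~(2) gives $\widetilde u=c\delta$ with
$$ c=\langle W_{\xi_+},J\one_S\rangle=\langle W_{\xi_+},\sigma^{-1}\one_{aS}\rangle,\qquad a=\varpi_\EE/\varpi. $$
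Here we used that $\{-1/x:x\in S\}=aS$. By Proposition~\ref{prop:constant}, $c=0$ if and only if $\sigma=1$ or $\sigma^{-1}|\cdot|_\EE=\chi_s^{-2}$ is a non-trivial character of $\EE^\times/\FF^\times$. This is the condition defining $L$.
\end{proof}

\begin{corollary}\label{cor:poles}
The family $K_{s,t}^{\chi,\eta}$ extends meromorphically to $\CC^2$ with simple poles along $\Splus\cup\Sminus$. Outside this set it is holomorphic and lies in $\calD'(\EE)_{s,t}^{\chi,\eta}$.
\end{corollary}

\begin{proof}
The extension is $\lambda(\xi_+)^{-1}\lambda(\xi_-)^{-1}\Kt_{s,t}^{\chi,\eta}$. For fixed $\chi$ and $\eta$, the zero set of $\lambda(\xi_\pm)$ is empty or a union of lines $2s\pm t=\mathrm{const}$, along which it vanishes to first order. Since $L$ is discrete, $\Kt_{s,t}^{\chi,\eta}$ does not vanish identically on any of these lines.
\end{proof}

\begin{remark}\label{rem:coordinates}
The coordinates in \cite{CF23} presuppose $\chi_0(\varpi)=1$. This holds if $\varpi$ is a power of $\varpi_\EE$, which can be arranged when $\EE/\FF$ is unramified or $\alpha^2$ is a uniformizer of $\FF$. In these coordinates $\xi_\pm=1$ means
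$$ \chi|_{\calO_\FF^\times}\cdot\eta^{\pm1}=1\qquad\text{and}\qquad 2s\pm t+\tfrac12\in\tfrac{2\pi i}{\ln q_\FF}\ZZ. $$
A point of $\Sminus$ then lies in $L$ if and only if $\eta^2=1$ and
$$ s\in\begin{cases}\frac{\pi i}{2\ln q_\FF}\ZZ&\text{if }\chi^2\neq1,\\[3pt] \big(-\frac12+\frac{\pi i}{\ln q_\EE}\ZZ\big)\cup\big(\frac{\pi i}{2\ln q_\FF}\ZZ\setminus\frac{\pi i}{\ln q_\EE}\ZZ\big)&\text{if }\chi^2=1.\end{cases} $$
Substituting $q_\EE=q_\FF^2$ or $q_\EE=q_\FF$ gives the four lists in \cite[Section 3.2]{CF23}.
\end{remark}

\section{Classification}\label{sec:classification}

\begin{theorem}\label{thm:classification}
Outside $L$ we have $\calD'(\EE)_{s,t}^{\chi,\eta}=\CC\Kt_{s,t}^{\chi,\eta}$. On $L$ the distribution $\Ktt_{s,t}^{\chi,\eta}$ is well defined and has support $\EE$, and $\calD'(\EE)_{s,t}^{\chi,\eta}=\CC\delta\oplus\CC\Ktt_{s,t}^{\chi,\eta}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:kernels} we have to determine $\calX(u)$. Outside $L$ we have $\widetilde u\neq0$ by Theorem~\ref{thm:support}, and the claim is Lemma~\ref{lem:extension}~(3).

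Let $(\chi,s,\eta,t)\in L$. Replacing $s$ by $s+z$ changes $\xi_-=1$ to $|\cdot|^{2z}$, and $\lambda(|\cdot|^{2z})=1-q^{-2z}$. Since $\Kt_{s,t}^{\chi,\eta}=0$, the family $v_z=(1-q^{-2z})^{-1}\Kt_{s+z,t}^{\chi,\eta}$ is holomorphic at $z=0$. For small $z\neq0$, Lemma~\ref{lem:extension}~(1) gives
$$ v_z\in\calH_{|\cdot|^{2z}}(\EE)\qquad\text{and}\qquad v_z|_{\EE^\times}=u_{s+z,t}. $$
Letting $z\to0$, we see that $v_0=\Ktt_{s,t}^{\chi,\eta}$ lies in $\calH_1(\EE)$ and restricts to $u$. So $v_0\in\calX(u)$, and its support is $\EE$ because $\xi_+\neq1$. Also $\delta\in\calX(u)$, because $\xi_-=1$. Finally, if $v\in\calX(u)$ and $v|_{\EE^\times}=ku$, then $v-kv_0$ vanishes on $\EE^\times$ and so lies in $\CC\delta$.
\end{proof}

\appendix

\section{Vanishing of a constant}

This appendix supplies the criterion used in Theorem~\ref{thm:support}. It depends only on Section~\ref{sec:homogeneous}.

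\begin{proposition}\label{prop:constant}
Let $\sigma$ be a character of $\EE^\times$, and put $\xi=\sigma|_{\FF^\times}|\cdot|^{-1}$ and $\theta=\sigma^{-1}|\cdot|_\EE$. The number
$$ c=\langle W_\xi,\sigma^{-1}\one_{aS}\rangle $$
is independent of $a\in\EE^\times$. It vanishes if and only if $\sigma=1$ or $\theta$ is a non-trivial character of $\EE^\times/\FF^\times$.
\end{proposition}

\begin{proof}
The independence follows from Lemma~\ref{lem:extension}~(2), applied to $\sigma^{-1}W_\xi|_{\EE^\times}\in\calH_1(\EE^\times)$ and the lattices $a\calO_\EE$.

Give the compact group $T=\EE^\times/\FF^\times$ its Haar probability measure, and define $M\in\calD'(\EE)$ by
$$ \langle M,\Phi\rangle=\int_T\sigma(a)^{-1}\langle W_\xi,\Phi_a\rangle\,da. $$
The integrand is a locally constant function on $T$ because $W_\xi\in\calH_{\sigma|_{\FF^\times}}(\EE)$. By construction $\langle M,\Phi_b\rangle=\sigma(b)\langle M,\Phi\rangle$ for all $b\in\EE^\times$. Corollary~\ref{cor:Tate} for the field $\EE$ therefore gives $M=k\Delta_\sigma^\EE$ with $k\in\CC$, where the superscript indicates the field. For $\Phi=\sigma^{-1}\one_S$ the integrand is the constant $c$, so
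$$ c=k\,\lambda^\EE(\sigma)\int_S\frac{dz}{|z|_\EE}. $$
Hence $c=0$ if and only if $\sigma=1$ or $M=0$.

We decide when $M=0$ by testing against Fourier transforms. Let $\psi$ be an additive character of $\FF$ with conductor $\calO_\FF$, and put
$$ \widehat h(y)=\int_\FF h(y')\psi(yy')\,dy',\qquad \widehat\Phi(z)=\int_\EE\Phi(z')\psi\big((zz')_2\big)\,dz'. $$
These transforms are bijections of $C_c^\infty(\FF)$ and $C_c^\infty(\EE)$. The linear form $h\mapsto\langle\Delta_\xi,\widehat h\rangle$ is non-zero and lies in $\calH_{\xi^{-1}|\cdot|}(\FF)$, and $\xi^{-1}|\cdot|=\theta|_{\FF^\times}$. By Corollary~\ref{cor:Tate} this form equals $\varepsilon\Delta_{\theta|_{\FF^\times}}$ with $\varepsilon\neq0$.

For $z=x+y\alpha$ we have $(zz')_2=xz_2'+y(\alpha z')_2$. By Fourier inversion, integration over $x$ sets $z_2'=0$, and then $(\alpha z')_2=z_1'$. Thus $R\widehat\Phi=\widehat{\Phi|_\FF}$. Since also $(\widehat\Phi)_a=|a|_\EE\,\widehat{\Phi_{a^{-1}}}$, we obtain
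\begin{equation}\label{eq:FourierM}
\langle M,\widehat\Phi\rangle=\varepsilon\int_T\theta(a)\,\big\langle\Delta_{\theta|_{\FF^\times}},\,y\mapsto\Phi(ay)\big\rangle\,da.
\end{equation}
If $\theta|_{\FF^\times}\neq1$, take $\Phi=\theta^{-1}\one_S$. The integrand in \eqref{eq:FourierM} is then
$$ \lambda(\theta|_{\FF^\times})\int_{\FF^\times}\one_S(ay)\,\frac{dy}{|y|}=\lambda(\theta|_{\FF^\times})(1-q^{-1}), $$
a non-zero constant, so $M\neq0$. If $\theta|_{\FF^\times}=1$, then $\Delta_1=(1-q^{-1})\delta$ turns \eqref{eq:FourierM} into
$$ \langle M,\widehat\Phi\rangle=\varepsilon(1-q^{-1})\,\Phi(0)\int_T\theta(a)\,da. $$
This vanishes for all $\Phi$ exactly when $\theta\neq1$.
\end{proof}

\end{document}
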